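\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\DeclareMathOperator{\PENT}{PENT}

\begin{document}
\title[Short proofs for pentagonal geometries]{Short existence proofs for pentagonal geometries with block sizes 3 and 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{05B25, 51E12}
\keywords{pentagonal geometry, difference family, group divisible design}

\begin{abstract}
In a pentagonal geometry PENT($k$, $r$), lines have $k$ points, points lie on $r$ lines, and the points not collinear with any given point make up a line.
We give simpler proofs of two theorems of Forbes.

The first provides a PENT(3, $6m+3$) with connected deficiency graph for every $m \ge 5$.
Our construction needs no Langford sequences and no division into cases, and it works for $m \ge 4$.
The second provides, for each $j$ and all large admissible $r$, a PENT(4, $r$) with exactly $j$ opposite line pairs.
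Here a graph covering argument replaces the catalogue of small geometries and the tables of residue classes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a $k$-regular graph on $v$ points.
Suppose that a family of $k$-sets of points, called {\em lines} or {\em blocks}, covers each non-adjacent pair exactly once and covers no adjacent pair.
Then the lines form a partial linear space with {\em deficiency graph} $G$, and each point is on $r = (v-k-1)/(k-1)$ lines.
This space is a {\em pentagonal geometry}, $\PENT(k,r)$, if the neighbourhood in $G$ of every point is a line.
We call $v$ its {\em order}.
An {\em opposite line pair} consists of the two sides of a component $K_{k,k}$ of $G$.
The smallest example is $\PENT(k,1)$, which is just two disjoint lines.

These geometries were defined by Ball, Bamberg, Devillers \& Stokes \cite{BBDS}, and their existence for small $k$ was studied in \cite{GS}, \cite{FGS} and \cite{Forbes}.
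We reprove in full two theorems of Forbes \cite{Forbes}: the construction for block size 3 with which that paper begins, and its most general theorem for block size 4.

Section~\ref{sec:3} concerns \cite[Theorem 2.1]{Forbes}, the existence of a $\PENT(3,6m+3)$ with connected deficiency graph for $m \ge 5$.
The original proof relies on perfect and hooked Langford sequences \cite{BBG}, \cite{Simpson}.
These are supplied by four tables, one for each class of $m$ modulo 4, and two sporadic examples.
Our proof of Theorem~\ref{thm:3} has one table of six rows and quotes no other result.
We keep Forbes's two orbits of points and the shapes of his base blocks, which go back to Bose \cite{Bose}, and we use nested pairs in the manner of Skolem \cite{Skolem}.
The new feature is that both orbits carry triples of their own, which removes the dependence on $m$ modulo 4.
We know of no other proof in later work.
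Forbes \& Rutherford \cite{FR} give connected examples for $r \le 33$, and the cyclic geometries of Erskine \& Griggs \cite{EG} have deficiency graphs made up of copies of $K_{3,3}$.

Section~\ref{sec:4} concerns \cite[Theorem 3.4]{Forbes}, the existence of a $\PENT(4,r)$ with exactly $j$ opposite line pairs for all large $r \equiv 0$ or $1 \pmod 4$.
In \cite{Forbes} this is deduced from spectrum theorems that rest on 39 explicitly listed geometries and on tables of residue classes modulo 44.
Our proof of Theorem~\ref{thm:4} starts from two disjoint lines and the set $\{0,1,4,6\}$ modulo 17.
It combines voltage covers \cite{GT} with the familiar device, found for example in the work of Wilson \cite{Wilson}, of placing designs on the cosets of subspaces.
The deep general theorems on clique decompositions of dense graphs, such as \cite{GKLO}, would offer another route, but we do not use them.

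The implied bound on $r$ in Theorem~\ref{thm:4} is very large.
We therefore do not recover the numerical bounds and the list of possible exceptions in \cite[Theorems 3.1--3.3]{Forbes}, and we do not treat block size 5.

The rest of this introduction is needed only for Section~\ref{sec:4}.
A {\em $4$-GDD} is a set, partitioned into {\em groups}, with a family of 4-element blocks that covers each pair from different groups exactly once and covers no other pair.
Its type is $g^u c^1$ if it has $u$ groups of size $g$ and one of size $c$; type $g^u$ is defined similarly.
We quote three standard existence results, none of which concerns pentagonal geometries.
The first two are of the kind already used in \cite{Forbes}.

\begin{lemma}\label{lem:GDD}
\begin{enumerate}
\item[(i)] A $4$-GDD of type $g^u$ exists if $u \ge 4$, $3 \mid g(u-1)$ and $12 \mid g^2u(u-1)$, apart from types $2^4$ and $6^4$.
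\item[(ii)] A $4$-GDD of type $g^{3n} c^1$ exists if $g \equiv 2 \pmod 6$, $c \equiv 2 \pmod 3$, $n \ge 10$ and $0 < c \le g(3n-1)/2$.
\item[(iii)] Take four disjoint groups of size $w \ge 6$ and mark two points in each.
There is a family of $4$-sets that covers exactly once each pair of points that are in different groups and not both marked, and covers no other pair.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is due to Brouwer, Schrijver \& Hanani \cite{BSH}.
For (ii), see Wei \& Ge \cite{WG} or the summary in \cite[Theorem 1.1]{ForbesGDD}; the case $c = g$ is contained in (i).
Part (iii) is the existence of two orthogonal Latin squares of side $w$ with a common hole of side 2, due to Heinrich \& Zhu \cite{HZ}.
\end{proof}

We also use the usual filling construction, \cite{GS}, \cite{Forbes}.
If a pentagonal geometry with block size 4 is placed on each group of a 4-GDD, the deficiency graph of the result is the disjoint union of the deficiency graphs of the pieces.
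So the result is a pentagonal geometry, and the numbers of opposite line pairs add.

\section{Block size 3}\label{sec:3}

Fix $m \ge 4$ and put
$$n = 3m+2, \qquad q = 2n+1 = 6m+5, \qquad s = \lfloor m/2 \rfloor, \qquad t = \lceil m/2 \rceil,$$
$$a = 3s+1, \qquad b = m+t+2 = n-2s-t.$$
Then $b - a = 2(t-s)+1$ is 1 or 3.
Write $[x,y]$ for the set of integers from $x$ to $y$.
The {\em length} of a pair $\{x,y\} \subseteq Z_q$ is the element of $[1,n]$ congruent to $\pm(x-y)$.
A triple has three lengths, one for each of its pairs.

\begin{lemma}\label{lem:pairs}
There are sets $P_0$, $P_1$ of pairs and sets $T_0$, $T_1$ of triples in $Z_q$ with the following properties.
\begin{enumerate}
\item[(i)] The pairs of $P_0$ and $P_1$ together partition $Z_q \setminus \{0\}$.
\item[(ii)] The lengths in $P_0 \cup T_0$ are the elements of $[1,n] \setminus \{a\}$, and those in $P_1 \cup T_1$ are the elements of $[1,n] \setminus \{b\}$, each occurring once.
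\item[(iii)] $\{-a,a\} \in P_0$ and $\{-b,b\} \in P_1$.
\end{enumerate}
\end{lemma}

\begin{table}[h]
{\small
\begin{tabular}{c|lll}
 & members & range of $i$ & lengths \\
\hline
$T_0$ & $\{0,\ a-i,\ a+i\}$ & $[1,s]$ & $2,4,\dots,2s$; \ $[2s+1,4s+1] \setminus \{a\}$ \rule{0mm}{4mm}\\
$A$ & $\{-s-i,\ -s-1+i\}$ & $[1,s]$ & $1,3,\dots,2s-1$ \\
$B$ & $\{-i,\ i\}$ & $[2s+1,n-2s-1]$ & $[4s+2,n]$ \\[1mm]
\hline
$T_1$ & $\{0,\ b-i,\ b+i\}$ & $[1,t]$ & $2,4,\dots,2t$; \ $[m+2,n-2s] \setminus \{b\}$ \rule{0mm}{4mm}\\
$C$ & $\{n-s+1-i,\ n-s+i\}$ & $[1,s+1]$ & $1,3,\dots,2s+1$ \\
$D$ & $\{i,\ n+2s+2-i\}$ & $[1,2s]$ & $[n-2s+1,n]$
\end{tabular}
}
\vskip 2mm
\caption{Lemma~\ref{lem:pairs}: the pairs and triples}
\label{tab:pairs}
\end{table}

\begin{proof}
Use Table~\ref{tab:pairs}, at first with $P_0 = A \cup B$ and $P_1 = C \cup D$.
The pairs fill the six consecutive intervals
$$\underbrace{[1,2s]}_{D},\quad \underbrace{[2s+1,n-2s-1]}_{B},\quad \underbrace{[n-2s,n+1]}_{C},$$
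$$\underbrace{[n+2,n+2s+1]}_{D},\quad \underbrace{[n+2s+2,q-2s-1]}_{B},\quad \underbrace{[q-2s,q-1]}_{A},$$
which proves (i).

The last column of the table is immediate except in rows $B$ and $D$.
There the differences advance in steps of 2 and their negatives modulo $q$ fill the gaps.
Together they make up $[4s+2,q-4s-2]$ and $[n-2s+1,n+2s]$ respectively, which gives the stated lengths.
Since $t$ is $s$ or $s+1$, the lengths $2,4,\dots,2t$ and $1,3,\dots,2s+1$ make up $[1,m+1]$.
Now (ii) can be read from the table.

As $2s+1 \le a < b \le n-2s-1$, both $\{-a,a\}$ and $\{-b,b\}$ are in $B$.
Moreover, $q - 2b = 2m+2s+1$ lies in $[n-2s+1,n]$, because $2s \le m$ and $4s \ge m+2$ for $m \ge 4$.
So some pair in $D$ has the same length as $\{-b,b\}$.
Exchange these two pairs between $P_0$ and $P_1$.
This preserves (i) and (ii) and achieves (iii).
\end{proof}

\begin{theorem}\label{thm:3}
For every $m \ge 4$ there is a $\PENT(3,6m+3)$ whose deficiency graph is connected.
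\end{theorem}
\begin{proof}
Take points $x_0$ and $x_1$ for $x \in Z_q$, and let $G$ be the cubic graph with edges
$$x_0 \sim x_1, \qquad x_0 \sim (x+a)_0, \qquad x_1 \sim (x+b)_1.$$
It is connected, since $b-a \in \{1,3\}$ is coprime to $q$.
The lines are the translates under $Z_q$ of the base blocks
$$\begin{array}{ll}
\{0_1, u_0, w_0\} & \textrm{for } \{u,w\} \in P_0,\\[1mm]
\{0_0, (-u)_1, (-w)_1\} & \textrm{for } \{u,w\} \in P_1,\\[1mm]
\{x_i, y_i, z_i\} & \textrm{for } \{x,y,z\} \in T_i,\ i = 0,1.
\end{array}$$

In a base block of either of the first two kinds, the two pairs of the form $\{x_0,y_1\}$ have $x-y = u$ and $x-y = w$.
By Lemma~\ref{lem:pairs}(i), the lines therefore cover $\{x_0,y_1\}$ once if $x \ne y$, and not at all if $x = y$.
By (ii), they cover each pair $\{x_0,y_0\}$ and each pair $\{x_1,y_1\}$ once, except that those of length $a$ and $b$ respectively are not covered.
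Hence the deficiency graph is $G$.

By (iii), the neighbourhoods $\{0_1,a_0,(-a)_0\}$ of $0_0$ and $\{0_0,b_1,(-b)_1\}$ of $0_1$ are base blocks, so every neighbourhood is a line.
Finally, $r = (2q-4)/2 = 6m+3$.
\end{proof}

For example, $m = 5$ gives $q = 35$, $a = 7$ and $b = 10$, and the pairs exchanged in Lemma~\ref{lem:pairs} are $\{10,25\}$ and $\{4,19\}$, both of length 15.

\section{Block size 4}\label{sec:4}

A $\PENT(4,r)$ has order $v = 3r+5$.
The condition $r \equiv 0$ or $1 \pmod 4$ is equivalent to $v \equiv 5$ or $8 \pmod{12}$, and we call such orders {\em admissible}.

For $p \in \{13,37\}$, let $\mathcal{S}_p$ be the set of translates in $Z_p$ of
$$\{0,1,3,9\} \quad (p = 13), \qquad \{0,1,3,24\},\ \{0,4,9,15\},\ \{0,7,17,25\} \quad (p = 37).$$
Every non-zero difference occurs once, so each pair in $Z_p$ is in exactly one block of $\mathcal{S}_p$.

The next lemma makes a pentagonal geometry out of a partial linear space whose neighbourhoods need not be lines.
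The idea is to pass to a cover of the deficiency graph in which each edge and each neighbourhood has a subspace to itself, so that they can be dealt with independently.

\begin{lemma}\label{lem:cover}
Let $p \in \{13,37\}$, and let $\mathcal{P}$ be a partial linear space on $w \ge 6$ points with block size $4$ and a $4$-regular deficiency graph.
Then there is a pentagonal geometry of order $wp^{2w}$ with block size $4$ and no opposite line pair.
\end{lemma}
\begin{proof}
Let $Y$ be the point set of $\mathcal{P}$ and let $H$ be its deficiency graph.
Let $F$ be a vector space over $Z_p$ with one basis vector for each of the $2w$ edges of $H$.
For an edge $\{x,y\}$, call this vector $\gamma_{xy}$, the order of $x$ and $y$ being chosen arbitrarily, and put $\gamma_{yx} = -\gamma_{xy}$.
Let $G$ be the 4-regular graph on $Y \times F$ in which $(x,f)$ has the neighbourhood
$$N(x,f) = \{(y,f+\gamma_{xy}) : y \sim x \textrm{ in } H\}.$$

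For each edge $e = \{x,y\}$ and each vertex $x$ of $H$, put
$$L_e = \langle \gamma_{xy} \rangle, \qquad W_x = \langle \gamma_{xy} - \gamma_{xz} : y \sim x,\ z \sim x \rangle.$$
These subspaces have dimensions 1 and 3.
Any two of them meet only in 0, because a non-zero vector of $W_x$ involves at least two edges, all of them incident with $x$.
Add to the list every 1-dimensional subspace not contained in one of them.
Then any two distinct vectors of $F$ lie together in exactly one coset of a listed subspace.

Place a copy of $\mathcal{P}$ on each {\em column} $Y \times \{f\}$.
Pairs from different columns are dealt with on the sets $Y \times C$, where $C$ runs through the cosets.

\smallskip
(a) {\em $C$ is a coset of $L_e$.}
Put a copy of $\mathcal{S}_p$ on $C$.
For each of its blocks, apply Lemma~\ref{lem:GDD}(iii) to the four corresponding columns, marking the points of $e \times C$.
Apart from pairs inside $e \times C$, this covers all pairs from different columns of $Y \times C$.
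No pair inside $e \times C$ has yet been covered, since $e$ is not in a line of $\mathcal{P}$.
The edges of $G$ form a perfect matching of these $2p$ points.
Add a 4-GDD of type $2^p$ with these edges as its groups.

\smallskip
(b) {\em $C$ is a coset of $W_x$.}
We construct a 4-GDD, with the columns of $Y \times C$ as groups, whose blocks include every $N(x,f)$ contained in $Y \times C$.
Choose a linear map $\varphi : F \to Z_p$ that takes the four independent vectors $\gamma_{xy}$ to the four elements of a block $B$ of $\mathcal{S}_p$.
Since $\varphi$ is not zero on $W_x$, each set $C_i = \{f \in C : \varphi(f) = i\}$ has $p^2$ elements.
On each $Y \times C_i$ place a 4-GDD of type $w^{p^2}$ with columns as groups.
For each block of $\mathcal{S}_p$, place a 4-GDD of type $(wp^2)^4$ on the four corresponding sets $Y \times C_i$.

The vectors $f$ with $N(x,f) \subseteq Y \times C$ form a coset of $W_x$.
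Those with $\varphi(f) = l$ give $p^2$ pairwise disjoint neighbourhoods, each with one point in $Y \times C_i$ for every $i \in B+l$.
Now a 4-GDD of type $d^4$ has $d^2$ blocks, each meeting at most $4d$ blocks, so a greedy choice finds at least $d/4$ pairwise disjoint ones.
Here $d/4 = wp^2/4 \ge p^2$.
By relabelling points within the groups of the design on $B+l$, we can therefore make these $p^2$ neighbourhoods into blocks.
Do this for each $l \in Z_p$; the blocks $B+l$ are distinct.

\smallskip
(c) {\em $C$ is any other coset.}
Use a 4-GDD of type $w^p$ with columns as groups.

\smallskip
All these 4-GDDs exist by Lemma~\ref{lem:GDD}(i), since $p \equiv 1 \pmod{12}$.
The pairs $e \times \{f\}$ missed by the copies of $\mathcal{P}$ are covered in (a), and the only pairs left uncovered are the edges of $G$.
No pair is covered twice, and by (b) every neighbourhood is a line.
So we have a pentagonal geometry.

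The differences between the second coordinates of the points of $N(x,f)$ span $W_x$.
Thus $N(x,f)$ determines $x$, and then $f$.
As no two points have the same neighbourhood, there is no opposite line pair.
\end{proof}

\begin{theorem}\label{thm:4}
Let $j \ge 0$ be an integer.
If $r \equiv 0$ or $1 \pmod 4$ and $r$ is large enough, there is a $\PENT(4,r)$ with exactly $j$ opposite line pairs.
\end{theorem}
\begin{proof}
Let $V_j$ be the set of orders of pentagonal geometries with block size 4 and exactly $j$ opposite line pairs.
Apply Lemma~\ref{lem:cover} with $p = 13$ to two disjoint lines.
Apply it with $p = 37$ to the translates of $\{0,1,4,6\}$ in $Z_{17}$, which miss just the differences $\pm 7$ and $\pm 8$.
We find that $V_0$ contains
$$g = 8 \cdot 13^{16} \equiv 8 \pmod{12} \qquad \textrm{and} \qquad h = 17 \cdot 37^{34} \equiv 5 \pmod{12}.$$

Filling 4-GDDs of type $h^u$ shows that $hu \in V_0$ for all $u \equiv 1$ or $4 \pmod{12}$.
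Since $h$ is coprime to $3g$, every admissible residue class modulo $3g$ contains such a number $c = hu$.
Filling 4-GDDs of type $g^{3n}c^1$, from Lemma~\ref{lem:GDD}(ii), gives $3ng + c \in V_0$ for all large $n$.
Hence $V_0$ contains all large admissible orders.

Next, $\PENT(4,1)$ shows that $8 \in V_1$.
Filling a 4-GDD of type $g^{3n}8^1$ with $n$ large therefore gives an order $d = 3ng+8 \equiv 8 \pmod{12}$ that belongs to both $V_1$ and $V_0$.

Finally, as in \cite{Forbes}, we mix the two geometries of order $d$.
Choose $c \in V_0$ in any admissible residue class modulo $3d$.
For large $n$, take a 4-GDD of type $d^{3n}c^1$.
Fill $j$ of the groups of size $d$ with the geometry that has one opposite line pair, and fill all other groups with geometries that have none.
Then $3nd + c \in V_j$.
There are finitely many residue classes, so $V_j$ contains all large admissible orders.
\end{proof}

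\end{document}
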